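\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[A short proof of the stability of the KP-II line soliton]
{A short proof of the stability of the KP-II line soliton on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Mizumachi and Tzvetkov that the line
soliton of the KP-II equation is orbitally and asymptotically stable in
$L^2(\R\times\T)$. The proof uses neither the Cauchy theory of the modified
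KP-II equation, nor Green functions, nor modulation equations.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
The purpose of this paper is to simplify the proof that the KdV soliton is a
stable solution of the KP-II equation
\begin{equation}\label{eq:KP}
\pd_x\big(\pd_tu+\pd_x^3u+3\pd_x(u^2)\big)+3\pd_y^2u=0,
\qquad (x,y)\in\R\times\T,
\end{equation}
where $\T=\R/2\pi\Z$. All functions are real valued. We write $\|\cdot\|$ and
$(\cdot,\cdot)$ for the norm and the scalar product of $L^2=L^2(\R\times\T)$,
and $H^\infty=\bigcap_s H^s(\R\times\T)$.

The flow of \eqref{eq:KP} was constructed by Molinet, Saut and Tzvetkov
\cite[Theorem~1.1]{MST}. (Their normalization differs from ours by a dilation of
$t$, $x$ and $u$.) They prove the following.
\begin{quote}
(WP) \emph{For $s\ge0$ and $u_0\in H^s(\R\times\T)$, equation \eqref{eq:KP} has
a global solution $u\in C(\R;H^s)$ with $u(0)=u_0$. It is unique in
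$C(\R;H^s)$ if $s>2$, and otherwise in a subspace which contains the smooth
solutions. For every $T>0$, the map $u_0\mapsto u$ is Lipschitz from bounded
subsets of $H^s$ to $C([-T,T];H^s)$.}
\end{quote}
This is the only result on \eqref{eq:KP} that we use without proof.

For $c>0$, the line soliton is the solution $\varphi_c(x-2ct)$, where
$$
\varphi_c(x)=c\sech^2\big(\sqrt{c/2}\,x\big).
$$
We shall prove its stability in the following form.
\begin{theorem}\label{thm}
Let $c>0$ and $\beta>0$. There exist $\delta_0>0$ and $C>0$ with the following
property. If $u$ is the solution of \eqref{eq:KP} with data $u_0$ and
$\delta=\|u_0-\varphi_c\|<\delta_0$, then there are a constant $\tilde c>0$ and a
continuous function $x(t)$ such that
\begin{gather}
\label{eq:orb}
|\tilde c-c|+\sup_{t\in\R}\|u(t)-\varphi_{\tilde c}(\cdot-x(t))\|\le C\delta,\\
\label{eq:speed}
|x(t)-2ct|\le C\delta(1+|t|)\quad\text{for all $t\in\R$},\\
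\label{eq:asy}
\lim_{t\to\infty}
\|u(t)-\varphi_{\tilde c}(\cdot-x(t))\|_{L^2(\{x\ge\beta t\}\times\T)}=0.
\end{gather}
\end{theorem}
Since $\|\varphi_{\tilde c}-\varphi_c\|\le C\delta$, estimate \eqref{eq:orb} gives
the orbital stability of $\varphi_c$. Estimate \eqref{eq:speed} gives
$\limsup_{t\to\infty}|x(t)/t-2c|\le C\delta$. Thus the case $\beta=c$ contains
the whole of the theorem of Mizumachi and Tzvetkov \cite[Theorem~1.1]{MT}.

Transverse stability of the soliton was predicted by Kadomtsev and Petviashvili
\cite{KP}. The proof in \cite{MT} is the only one on the cylinder that we know
of. It builds on the use of the Miura transform by Merle and Vega \cite{MV} for
the KdV equation. Still for KdV, Buckmaster and Koch \cite{BK} treat the Miura
transform as an analytic diffeomorphism, exploit the duality between its two
linearizations, and obtain convergence on $x>\beta t$ for every $\beta>0$. On
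$\R^2$ the problem is harder. We refer to Mizumachi \cite{Mi} for stability in
that setting and to Pompili \cite{P} for the B\"acklund transform.

We keep the basic mechanism of \cite{MT}. A function $u$ near the soliton is
written as $M^k_+(v)$, where $M^k_\pm$ are the Miura transforms and $v$ is near a
kink. Then $w=M_-^k(v)$ is a small solution of \eqref{eq:KP}, and a monotonicity
formula shows that it leaves the region $x\ge\beta t$. Most of the work in
\cite{MT} goes into two tasks. One is to solve globally the Cauchy problem for
the modified equation (mKP-II) around a kink, by adapting the theory of Kenig and
Martel \cite{KM}. The other is to invert the linearized Miura transforms, with and
without weights, by constructing and estimating a Green function for each
transverse frequency. Three observations make both tasks unnecessary.

First, we never solve an evolution problem for $v$. The inverse function theorem
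defines $k$, $v$ and $w$ as smooth functions of $u$ in an $L^2$ neighborhood of
the orbit of the soliton. The chain rule then shows that $k$ is conserved and
that $w$ solves \eqref{eq:KP}. Because $k$ and $w$ depend continuously on $u$,
the passage from smooth data to $L^2$ data is immediate.

Second, the linearization of $M_+^k$ is inverted by one energy identity and the
method of continuity. The lower bound for the linearization of $M_-^k$ follows
by duality.

Third, multiplication by a slowly varying weight $\chi(x)$ can be corrected so
that it intertwines exactly with $\pd_x^{-1}\pd_y$. The weighted estimates then
follow from the unweighted ones, and we arrive at the time independent inequality
\begin{equation}\label{eq:keyintro}
\|\chi\,(u-\varphi_k(\cdot-a))\|\le C\|\chi w\|,
\end{equation}
where $a$ depends only on $u$. The choice $\chi=1$ gives orbital stability, and
a moving step gives asymptotic stability.

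Several ingredients are borrowed. The algebraic relation between KP and mKP is
classical (see \cite{Ko} and \cite[Appendix~A]{KM}), and so is the construction
of solutions of mKP from solutions of KP \cite{GHSS}. Soliton removal maps which
commute with a flow are studied systematically in \cite{KT}. The cancellations
behind our energy identity \eqref{eq:energy} occur in \cite{KM} and
\cite[Section~2]{MT}, where they give a priori bounds. The monotonicity lemma is
that of \cite[Section~5]{MT} and rests on the identity of de Bouard and Martel
\cite{dBM}. We prove all that we need from these sources.

\section{The Miura transforms near the family of kinks}
\label{sec:miura}
From now on $c>0$ is fixed, and $C$ denotes constants which depend only on $c$.
We write $\tau_af(x,y)=f(x-a,y)$, and $\bar f(x)$ is the mean of $f$ in $y$.

Let $D=\pd_x^{-1}\pd_y$ be the Fourier multiplier with symbol $n/\xi$, where
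$(\xi,n)\in\R\times\Z$. For $f,g\in L^2$, the relation $Df=g$ means $g_x=f_y$.
We work in the Hilbert space
$$
\E=\{z\in L^2: z_x,\,Dz\in L^2\},\qquad
\|z\|_\E^2=\|z\|^2+\|z_x\|^2+\|Dz\|^2 .
$$
By Plancherel's theorem, $D$ is symmetric on $\E$ and $(z_x,Dz)=0$. Since
$|n|=|\xi|\,|n/\xi|$, we have $\E\subset H^{1/2}\subset L^4$ with continuous
embeddings, and also
\begin{equation}\label{eq:poincare}
\|z\|^2\le\|z_x\|\,\|Dz\|\quad\text{if $z\in\E$ and $\bar z=0$.}
\end{equation}

For $k>0$, the kink $Q_k(x)=\sqrt{k/2}\tanh(\sqrt{k/2}\,x)$ satisfies
$$
2Q_k'=k-2Q_k^2=\varphi_k,\qquad \varphi_k'+2Q_k\varphi_k=0 .
$$
For $k\in[c/2,2c]$ and $a\in\R$, we have the elementary bounds
\begin{equation}\label{eq:shift}
\|\tau_aQ_k-Q_k\|_\E\le C|a|,\qquad
\min(|a|,1)\le C\|\tau_a\varphi_k-\varphi_k\|.
\end{equation}
Let $\K$ be the set of pairs $(k,v)$ with $k>0$ and $z=v-Q_k\in\E$. We identify
it with $(0,\infty)\times\E$ through the coordinates $(k,z)$, and we put $Dv=Dz$.
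Each translation of $v$ is a diffeomorphism of $\K$. The Miura transforms
$$
M_\pm^k(v)=\pm v_x+Dv-v^2+\frac k2
$$
commute with translations. In coordinates they read
\begin{equation}\label{eq:expand}
M_+^k(v)=\varphi_k+L_kz-z^2,\qquad M_-^k(v)=L_k^*z-z^2,
\end{equation}
where
$$
L_k=\pd_x+D-2Q_k,\qquad L_k^*=-\pd_x+D-2Q_k .
$$
Since $\E\subset L^4$, both transforms are smooth maps from $\K$ to $L^2$. We set
$F(k,v)=M_+^k(v)$.

For $0<\eps\le1$, an \emph{$\eps$-weight} is a smooth, bounded, positive function
$\chi(x)$ such that $|\chi'|+|\chi''|\le\eps\chi$. This class contains the
constant $1$ and is invariant under translations. Finally, let
$$
d(u)=\inf_{a\in\R}\|u-\tau_a\varphi_c\|,\qquad \U=\{u\in L^2: d(u)<\eta\}.
$$
The aim of this section is the following statement, in which time plays no role.
\begin{proposition}\label{prop:chart}
There exist $\eta,\eps_0\in(0,1)$ and a smooth map
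$\U\ni u\mapsto(k,v)=(k(u),v(u))\in\K$ for which the following holds, with
$w=w(u)=M_-^k(v)$.
\begin{enumerate}
\item[(i)] $F(k,v)=u$, the differential $dF(k,v)$ is invertible,
$k\in[c/2,2c]$, and
$$|k-c|+\|w\|\le Cd(u).$$
\item[(ii)] If $u\in H^\infty$, then $v-Q_k$ and $Dv$ belong to $H^\infty$.
\item[(iii)] There is a continuous function $a:\U\to\R$ such that for every
$u\in\U$ and every $\eps_0$-weight $\chi$,
\begin{equation}\label{eq:key}
\|\chi\,(u-\tau_{a(u)}\varphi_k)\|\le C\|\chi w\|.
\end{equation}
\end{enumerate}
\end{proposition}
The proof relies on two linear lemmas.
\begin{lemma}\label{lem:linear}
Let $k\in[c/2,2c]$. Then $L_k$ is an isomorphism from $\E$ onto the orthogonal
complement of $\varphi_k$ in $L^2$. Moreover,
\begin{equation}\label{eq:adjoint}
\|z\|_\E\le C\big(\|L_k^*z\|+|(z,\varphi_k)|\big)\quad\text{for all $z\in\E$.}
\end{equation}
\end{lemma}
\begin{proof}
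We omit the index $k$. For $\theta\in[0,1]$, let $L^\theta=\pd_x+D-2\theta Q$.
From $(z_x,Dz)=0$ and an integration by parts, we get
\begin{equation}\label{eq:energy}
\|L^\theta z\|^2=\|z_x\|^2+\|Dz-2\theta Qz\|^2+2\theta\int Q'z^2\,dxdy .
\end{equation}
All three terms are nonnegative. The operators $L^\theta$ respect the orthogonal
splitting $z=(z-\bar z)+\bar z$, so we may study the two components separately.

Suppose that $\bar z=0$. By \eqref{eq:energy} we have $\|z_x\|\le\|L^\theta z\|$.
Using also \eqref{eq:poincare}, we find
$$
\|Dz\|\le\|L^\theta z\|+\sqrt{2k}\,\|z\|
\le\|L^\theta z\|+k\|z_x\|+\tfrac12\|Dz\| .
$$
Hence $\|z\|_\E\le C\|L^\theta z\|$, uniformly in $\theta$. The symbol of $L^0$
has squared modulus $\xi^2+n^2/\xi^2$, which is at least $2$ for $n\neq0$. Thus
$L^0$ maps $\{z\in\E:\bar z=0\}$ onto $\{f\in L^2:\bar f=0\}$. By the method of
continuity, so does $L=L^1$.

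Suppose that $z$ is independent of $y$. Then $Dz=0$. Since $4Q^2+2Q'\ge k$,
identity \eqref{eq:energy} gives $\|Lz\|^2\ge\|z_x\|^2+k\|z\|^2$. So
$L:H^1(\R)\to L^2(\R)$ has closed range. The orthogonal complement of this range
consists of the solutions of $f'+2Qf=0$, which are the multiples of $\varphi$.
This proves the first assertion, with $\|L^{-1}\|\le C$.

Now let $z\in\E$, and write $z=\alpha\varphi+f$ with $(f,\varphi)=0$. Then
$$
\|f\|^2=(z,f)=(L^*z,L^{-1}f)\le C\|L^*z\|\,\|f\| .
$$
Hence $\|z\|$ is bounded by the right hand side of \eqref{eq:adjoint}. So are
$\|z_x\|$ and $\|Dz\|$, because $\|z_x\|^2+\|Dz\|^2=\|L^*z+2Qz\|^2$.
\end{proof}

For a weight $\chi$ and $z\in\E$, we put
$N_\chi(z)=\|\chi z\|+\|\chi z_x\|+\|\chi Dz\|$.
\begin{lemma}\label{lem:weight}
For every $1$-weight $\chi$ and every $z\in\E$,
\begin{equation}\label{eq:L4}
\|\chi z\|_{L^4}\le CN_\chi(z).
\end{equation}
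There is $\eps_0\in(0,1)$ such that if moreover $\chi$ is an $\eps_0$-weight,
$k\in[c/2,2c]$ and $(z,\varphi_k)=0$, then
\begin{equation}\label{eq:wadjoint}
N_\chi(z)\le C\|\chi L_k^*z\|.
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi$ be an $\eps$-weight and $N=N_\chi(z)$. Let $P$ be the function whose
Fourier transform is $\hat z/(i\xi)$ for $n\ne0$ and zero for $n=0$. Then
$$
\bar P=0,\qquad P_x=z-\bar z,\qquad P_y=Dz .
$$
We have $\|\chi P_x\|\le\|\chi z\|$, and the Poincar\'e inequality in $y$ gives
$\|\chi P\|\le\|\chi Dz\|$. Therefore $\|\chi'P\|_{H^1}\le C\eps N$. Define
$$
\zeta=\chi z+\chi'P .
$$
Then $\zeta_y=\chi z_y+\chi'Dz=(\chi Dz)_x$. Hence $\zeta\in\E$ and
\begin{equation}\label{eq:zeta}
D\zeta=\chi Dz,\qquad \|\zeta-\chi z\|+\|\zeta_x-\chi z_x\|\le C\eps N .
\end{equation}
In particular
$\|\chi z\|_{L^4}\le C\|\zeta\|_\E+C\|\chi'P\|_{H^1}\le CN$, which is
\eqref{eq:L4}.

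Assume now that $(z,\varphi_k)=0$ and $\eps\le\sqrt c/2$. Since $\bar P=0$,
$$
(\zeta,\varphi_k)=(\chi z,\varphi_k)
=\big(\chi z,(1-\chi(0)/\chi)\varphi_k\big).
$$
Here $|1-\chi(0)/\chi(x)|\le\eps|x|e^{\eps|x|}$ and
$\varphi_k(x)\le Ce^{-\sqrt c|x|}$, so $|(\zeta,\varphi_k)|\le C\eps N$. We apply
\eqref{eq:adjoint} to $\zeta$ and use \eqref{eq:zeta} on both sides. This gives
$$
N\le C\|\zeta\|_\E+C\eps N\le C\|L_k^*\zeta\|+C\eps N
\le C\|\chi L_k^*z\|+C\eps N,
$$
and \eqref{eq:wadjoint} follows for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chart}]
(i) By \eqref{eq:expand}, the differential of $F$ at $(c,Q_c)$ is
$(\mu,f)\mapsto\mu\,\pd_c\varphi_c+L_cf$. As $\|\varphi_c\|^2$ is a positive
multiple of $c^{3/2}$, we have $(\pd_c\varphi_c,\varphi_c)>0$. So this
differential is invertible by Lemma~\ref{lem:linear}, and $F$ is a diffeomorphism
on some neighborhood $\mathcal N$ of $(c,Q_c)$. For small $\eta$, its inverse
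$\Psi:u\mapsto(k,Q_k+z)$ is defined on the ball $B=\{\|u-\varphi_c\|<\eta\}$, and
\begin{equation}\label{eq:lip}
|k-c|+\|z\|_\E\le C\|u-\varphi_c\| .
\end{equation}

Suppose that $u$ and $\tau_au$ both belong to $B$. Then $|a|\le C\eta$ by
\eqref{eq:shift}. By \eqref{eq:shift} and \eqref{eq:lip}, it follows that
$\tau_a\Psi(u)\in\mathcal N$ if $\eta$ is small. As $F$ is injective on
$\mathcal N$, we conclude that $\Psi(\tau_au)=\tau_a\Psi(u)$. For the same reason
$\Psi$ commutes with translations in $y$. Hence the formula
$\Psi(\tau_au)=\tau_a\Psi(u)$ extends $\Psi$ unambiguously to
$\U=\bigcup_a\tau_aB$. The extension is a local diffeomorphism, it commutes with
all translations, and $F\circ\Psi$ is the identity.

For small $\eta$ the infimum defining $d(u)$ is attained, so after a translation
we may assume $d(u)=\|u-\varphi_c\|$. The bounds in (i) then follow from
\eqref{eq:lip} and \eqref{eq:expand}.

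(ii) If $u\in H^\infty$, the map $(a,b)\mapsto u(\cdot-a,\cdot-b)$ is smooth
with values in $L^2$. Composing it with $\Psi$, we see that
$(a,b)\mapsto v(\cdot-a,\cdot-b)-Q_k$ is smooth with values in $\E$. The same is
true of $a\mapsto\tau_aQ_k-Q_k$. Hence all derivatives of $v-Q_k$ belong to $\E$.

(iii) Assume again that $d(u)=\|u-\varphi_c\|$, and let
$g(a)=(v,\tau_a\varphi_k)$. Since $(Q_k,\varphi_k)=0$, it follows from
\eqref{eq:lip} that $|g(0)|\le C\eta$. For $|a|\le1$ and small $\eta$, we also
have
$$
g'(a)=(v_x,\tau_a\varphi_k)=\tfrac12(\varphi_k,\tau_a\varphi_k)+O(\eta)\ge 1/C .
$$
So $g$ has exactly one zero in $[-1,1]$, and it is $O(\eta)$. For general
$u\in\U$, we can thus define $a(u)$ as the only zero of $g$ within distance $1$ of
a minimizer in $d(u)$. Two minimizers differ by $O(\eta)$, so the choice is
irrelevant, and $a(u)$ is continuous by the implicit function theorem.

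Translating once more, we may assume $a(u)=0$. Then $z=v-Q_k$ satisfies
$(z,\varphi_k)=0$, and $\|z\|_\E\le C\eta$ by \eqref{eq:shift} and
\eqref{eq:lip}. As $L_k^*z=w+z^2$, Lemma~\ref{lem:weight} gives
$$
N_\chi(z)\le C\|\chi w\|+C\|z\|_{L^4}\|\chi z\|_{L^4}
\le C\|\chi w\|+C\eta N_\chi(z).
$$
Hence $N_\chi(z)\le C\|\chi w\|$ for small $\eta$. Finally $u-w=2v_x$, that is,
$u-\varphi_k=w+2z_x$. This yields \eqref{eq:key}.
\end{proof}

\section{Evolution of the Miura transforms}
\label{sec:flow}
Let
$$
X(f)=-f_{xxx}-6ff_x-3\pd_yDf .
$$
We call $f\in C^1(I;L^2)$ a \emph{regular solution} on an interval $I$ if
$f(t),Df(t)\in H^\infty$ and $\pd_tf(t)=X(f(t))$ for every $t\in I$.

If $u_0,Du_0\in H^\infty$, then the solution $u$ given by (WP) is regular on
$\R$. Indeed, $u\in C(\R;H^\infty)$. Let $S(t)$ be the unitary group with symbol
$e^{it(\xi^3-3n^2/\xi)}$. Multiplying the Fourier transform of Duhamel's formula
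by $n/\xi$, we get
$$
Du(t)=S(t)Du_0-3\int_0^tS(t-s)\,\pd_y(u^2)(s)\,ds .
$$
Thus $Du\in C(\R;H^\infty)$ and $u_t=X(u)\in C(\R;L^2)$. Such data are dense in
$L^2$, since they include the functions whose Fourier transform has compact
support in $\{\xi\ne0\}$.
\begin{proposition}\label{prop:flow}
Let $u$ be a regular solution on $I$ with values in $\U$. Then $k(u(t))$ is
constant on $I$, and $w(u(t))$ is a regular solution on $I$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:chart}, the curves $t\mapsto(k,v)\in\K$ and
$t\mapsto w\in L^2$ are of class $C^1$. Fix $t$, and put $p=Dv$ and $r=Du$, so that
$$
p_x=v_y,\qquad r_x=u_y,\qquad u=v_x+p-v^2+\frac k2 .
$$
The functions $v-Q_k$, $p$ and $r$ belong to $H^\infty$. Define
$$
G=-v_{xx}+2v^3-3kv-6vp+3p_x-3r .
$$
Then $G_x,G_y\in H^\infty$, so $G_x\in\E$ and $DG_x=G_y$. It follows that
$$
dF(k,v)(0,G_x)=\A G,\qquad\text{where}\quad \A=\pd_y+\pd_x^2-2v\pd_x .
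$$
We claim that $\A G=X(u)$. Differentiating the formula for $u$, we get $\A v=u_x$
and $\A p=u_y$. The rules $\A(f_x)=(\A f)_x+2v_xf_x$ and
$\A(fg)=f\A g+g\A f+2f_xg_x$ then give
\begin{align*}
\A(v_{xx})&=u_{xxx}+6v_xv_{xx}, & \A(v^3)&=3v^2u_x+6vv_x^2,\\
\A(vp)&=vu_y+pu_x+2v_xp_x, & \A(p_x)&=u_{xy}+2v_xp_x .
\end{align*}
Also $\A r=r_y+u_{xy}-2vu_y$. Adding these up, we obtain
$$
\A G=-u_{xxx}-3r_y-6\Big(p-v^2+\frac k2\Big)u_x-6v_x(v_{xx}+p_x-2vv_x).
$$
The last parenthesis equals $u_x$, and the claim follows.

On the other hand, the chain rule shows that $dF(k,v)$ maps the velocity of the
curve $(k,v)$ to $u_t=X(u)$. Since $dF(k,v)$ is injective, this velocity is
$(0,G_x)$. As $t$ is arbitrary, $k$ is constant and $v_t=G_x$.

It remains to consider $w=u-2v_x$. Both $w$ and $Dw=r-2p_x$ belong to $H^\infty$.
Using $r_x=\A p$ and $u+w=2(p-v^2+k/2)$, we find
$$
G_x=-v_{xxx}-3(u+w)v_x-3p_y .
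$$
(Thus $v_t=G_x$ is the mKP-II equation in a moving frame.) Because
$u^2-w^2=2(u+w)v_x$, it follows that $X(u)-X(w)=2G_{xx}$. Therefore
$w_t=u_t-2G_{xx}=X(w)$.
\end{proof}

\section{Monotonicity for small solutions}
\label{sec:mono}
In this section we check that the mass of a small solution to the right of a
moving line cannot increase.
\begin{lemma}\label{lem:mono}
The $L^2$ norm of a regular solution is constant. Moreover, for every $\sigma>0$
there exist $\delta_1>0$ and an increasing $\eps_0$-weight $\chi$, with
$\chi(-\infty)=0$, such that the following holds. If $w$ is a regular solution on
$\R$ and $\|w(0)\|\le\delta_1$, then
\begin{equation}\label{eq:mono}
\|\chi(\cdot-\sigma t-b)\,w(t)\|\le\|\chi(\cdot-b)\,w(0)\|
\quad\text{for all $t\ge0$ and $b\in\R$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho$ be a smooth function of one variable, bounded together with its
derivatives. Below, $\rho$ and its derivatives are evaluated at $x-\sigma t-b$, and
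integrals are over $\R\times\T$. Since $w_y=(Dw)_x$,
$$
-6\int\rho\,w\,\pd_yDw=6\int\rho\,(Dw)_xDw=-3\int\rho'(Dw)^2 .
$$
Integrating the other terms by parts in $x$, we get
\begin{equation}\label{eq:kato}
\frac{d}{dt}\int\rho w^2
=-\int\rho'\big(3w_x^2+3(Dw)^2+\sigma w^2\big)+\int\rho'''w^2+4\int\rho'w^3 .
\end{equation}
The choice $\rho=1$ proves the first assertion.

Next take $\rho(x)=(1+\tanh\eps x)/2$, where $\eps>0$ satisfies $2\eps\le\eps_0$
and $8\eps^2\le\sigma$. Let $\chi=\sqrt\rho$ and
$\omega=\sqrt{\rho'}=\sqrt{\eps/2}\,\sech\eps x$. We have
$\chi'=\eps(1-\rho)\chi$ and $\chi''=\eps^2(1-\rho)(1-3\rho)\chi$, while
$|\omega'|\le\eps\omega$ and $|\omega''|\le\eps^2\omega$. So $\chi$ and $\omega$
are $\eps_0$-weights. Furthermore
$|\rho'''|\le4\eps^2\rho'\le\sigma\rho'/2$, and \eqref{eq:L4} gives
$$
\Big|\int\rho'w^3\Big|\le\|w\|\,\|\omega w\|_{L^4}^2
\le C\delta_1\int\rho'\big(w_x^2+(Dw)^2+w^2\big).
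$$
Hence the right hand side of \eqref{eq:kato} is nonpositive if $\delta_1$ is small.
\end{proof}

\section{Proof of Theorem~\ref{thm}}
\label{sec:proof}
Let $\chi$ and $\delta_1$ be given by Lemma~\ref{lem:mono} with $\sigma=\beta/2$.
We take $\delta_0<\eta$, and decrease it below when necessary. Put
$\tilde c=k(u_0)$ and $w_0=w(u_0)$. By Proposition~\ref{prop:chart}(i),
$$
|\tilde c-c|+\|w_0\|\le C\delta .
$$
We claim that, for some constant $C_1$ with $C_1\delta_0<\eta$,
\begin{gather}
\label{eq:A}
d(u(t))\le C_1\delta,\qquad k(u(t))=\tilde c,\qquad \|w(u(t))\|=\|w_0\|
\qquad\text{for $t\in\R$},\\
\label{eq:B}
\|\chi(\cdot-\beta t)\,w(u(t))\|\le\|\chi(\cdot-\beta t/2)\,w_0\|
\qquad\text{for $t\ge0$.}
\end{gather}

Suppose first that $u_0,Du_0\in H^\infty$. Let $I$ be the largest open interval
containing $0$ on which $u(t)\in\U$. By Proposition~\ref{prop:flow} and
Lemma~\ref{lem:mono}, the two equalities in \eqref{eq:A} hold on $I$. Using
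\eqref{eq:key} with the weight $1$, we obtain for $t\in I$
$$
d(u(t))\le C\|w_0\|+\|\varphi_{\tilde c}-\varphi_c\|\le C_1\delta,
$$
where $C_1$ depends only on $c$. If $C_1\delta_0<\eta$, the continuity of
$d(u(t))$ forces $I=\R$, and \eqref{eq:A} is proved. For small $\delta_0$ we have
$\|w_0\|\le\delta_1$, and \eqref{eq:B} is \eqref{eq:mono} with $b=\beta t/2$.

For general $u_0$, we approximate $u_0$ in $L^2$ by data as above. By (WP), the
corresponding solutions converge to $u(t)$ in $L^2$ for each $t$. Hence
$d(u(t))\le C_1\delta<\eta$. Since $k$ and $w$ are continuous on $\U$, the rest of
\eqref{eq:A} and \eqref{eq:B} pass to the limit. This proves the claim.

We now set $x(t)=a(u(t))$, which is a continuous function. Inequality
\eqref{eq:key} with the weight $1$, together with \eqref{eq:A}, gives
\eqref{eq:orb}. The same inequality with the weight $\chi(\cdot-\beta t)$,
together with \eqref{eq:B}, gives
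$$
\chi(0)\,\|u(t)-\tau_{x(t)}\varphi_{\tilde c}\|_{L^2(\{x\ge\beta t\}\times\T)}
\le C\|\chi(\cdot-\beta t/2)\,w_0\|
\qquad\text{for $t\ge0$.}
$$
The right hand side tends to $0$ as $t\to\infty$ by dominated convergence. This
is \eqref{eq:asy}.

Finally, fix $t\in\R$ and compare the two solutions $s\mapsto u(t+s)$ and
$s\mapsto\tau_{x(t)+2\tilde cs}\varphi_{\tilde c}$. Their distance at $s=0$ is at
most $C\delta$. By the Lipschitz bound in (WP), it remains at most $C\delta$ for
$|s|\le1$. Combining this with \eqref{eq:orb} at time $t+s$, we get
$$
\|\tau_{x(t+s)}\varphi_{\tilde c}-\tau_{x(t)+2\tilde cs}\varphi_{\tilde c}\|
\le C\delta\qquad\text{for $|s|\le1$.}
$$
By \eqref{eq:shift}, it follows that $|x(t+s)-x(t)-2\tilde cs|\le C\delta$ if
$\delta_0$ is small. Likewise $|x(0)|\le C\delta$, because
$\|\tau_{x(0)}\varphi_{\tilde c}-\varphi_{\tilde c}\|\le C\delta$. Summing over at
most $1+|t|$ steps and using $|\tilde c-c|\le C\delta$, we obtain
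\eqref{eq:speed}. The theorem is proved. \qed

\end{document}
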